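\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{informal}{``Theorem''}
\newtheorem*{quoted}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\hs}{\mathbb{H}^d_+}
\newcommand{\tp}{\phi^{\h}}
\newcommand{\ts}{\sigma^{\h}}
\newcommand{\di}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Exc}{\operatorname{Exc}^{\h}}

\begin{document}

\title[Half-Space Correctors for Elliptic Operators]{Half-Space Correctors for Elliptic Operators: The Sharp Summability Condition and the Absence of Exceptional Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sublinear homogenization correctors with Dirichlet boundary conditions on a half-space. Fischer and Raithel constructed them under the condition $\sum_m m\,\delta_{2^m}^{1/3}<\infty$, where $\delta_r$ measures the sublinearity of the whole-space corrector. We show that $\sum_m\delta_{2^m}^{2/3}<\infty$ suffices, and that both this condition and the resulting growth rate are optimal. For stationary ergodic coefficient fields we prove, without any rate, that almost surely the corrector exists on all half-spaces simultaneously and is sublinear uniformly in the half-space. Hence one random radius governs the large-scale regularity at all flat or convex boundaries. Both existence results come from a second-order expansion of the slope of a solution across dyadic scales.
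\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and let $a:\R^d\to\R^{d\times d}$ be a measurable, not necessarily symmetric, coefficient field with
\begin{equation}\label{Elliptic}
|a(x)v|\leq|v|,\qquad v\cdot a(x)v\geq\lambda|v|^2\qquad\text{for all }v\in\R^d .
\end{equation}
Solutions of $-\di(a\nabla u)=0$, which we call $a$-harmonic, obey no Lipschitz estimate in general. It has been known since the work of Avellaneda and Lin \cite{AL} that homogenization restores such estimates on large scales, once affine functions are replaced by their $a$-harmonic corrections. On the half-space $\hs=\{x_d>0\}$ with Dirichlet conditions, the function to be corrected is $x_d$. The boundary theory therefore depends on finding a sublinearly growing solution of
\begin{equation}\label{HalfCorrector}
-\di\big(a(e_d+\nabla\tp)\big)=0\ \text{ in }\hs,\qquad\tp=0\ \text{ on }\partial\hs,
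\end{equation}
and a sublinearly growing skew-symmetric field $\ts$ with
\begin{equation}\label{HalfPotential}
\di\ts=a(e_d+\nabla\tp)-a_{hom}e_d\quad\text{in }\hs.
\end{equation}

The input is a whole-space corrector $(\phi,\sigma)$. It consists of functions $\phi_i\in H^1_{loc}(\R^d)$ and skew-symmetric fields $\sigma_i\in L^2_{loc}(\R^d)$ such that, for a constant matrix $a_{hom}$,
\begin{equation}\label{Corrector}
-\di\big(a(e_i+\nabla\phi_i)\big)=0,\qquad\di\sigma_i=a(e_i+\nabla\phi_i)-a_{hom}e_i .
\end{equation}
Its sublinearity is measured by
\[
\delta_r:=\frac1r\Big(\fint_{B_r}|(\phi,\sigma)|^2\Big)^{1/2}.
\]
Fischer and Raithel \cite{FR} constructed $(\tp,\ts)$ under the condition
\begin{equation}\label{OldCondition}
\sum_{m\geq0}m\,\delta_{2^m}^{1/3}<\infty,
\end{equation}
and deduced a $C^{1,\alpha}$-type excess decay and a Liouville principle. Their argument turns a rate $r^{-\gamma}$ for $\delta_r$ into the rate $r^{-\gamma/3}$ on the half-space, which they did not expect to be optimal.

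This leaves two questions. The first is what the optimal condition and rate are. The second concerns random fields. Condition \eqref{OldCondition} is invariant under rigid motions, so it yields correctors on \emph{all} half-spaces at once. Does this conclusion need a rate at all? A statement that holds almost surely for each fixed half-space would not decide this, since there are uncountably many half-spaces and the medium could select exceptional ones. We answer both questions.

\begin{informal}
\begin{itemize}
\item[i)] Condition \eqref{OldCondition} can be replaced by $\sum_m\delta_{2^m}^{2/3}<\infty$, and the rate $r^{-\gamma/3}$ by $r^{-2\gamma/3}$. Both are optimal.
\item[ii)] For every stationary ergodic ensemble, almost surely, sublinear correctors exist on all half-spaces, and their sublinearity is uniform in the half-space.
\end{itemize}
\end{informal}

Here an ensemble is a probability measure on the fields satisfying \eqref{Elliptic}. It is stationary if it is invariant under the translations of $\R^d$, and ergodic if all translation-invariant events are trivial.

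Interior large-scale regularity for random operators was developed by Armstrong and Smart \cite{AS}, Armstrong and Mourrat \cite{AM}, and Gloria, Neukamm, and Otto \cite{GNO}; the last work needs only ergodicity. The method of \cite{FR} was carried over to Neumann conditions by Raithel \cite{R} and to interfaces by Josien and Raithel \cite{JR}. Josien, Raithel, and Sch\"affner \cite{JRS} obtained nearly optimal growth rates in planar sectors from algebraic moment bounds on $(\phi,\sigma)$. Such bounds hold around every point, whereas $\delta_r$ sees only balls around the origin, so there is no conflict with the optimality in i). Under a spectral gap inequality, Bella, Fischer, Josien, and Raithel proved optimal boundary layer estimates \cite{BFJR1} and a $C^{1,\alpha}$ theory on domains \cite{BFJR2}. All of these boundary results rest on a quantitative assumption.

Several ideas in our proofs have precedents. Describing the slope of a solution by an evolution in the scale, with errors controlled by a square-Dini condition, is the approach of Kozlov and Maz'ya \cite{KM} and Maz'ya and McOwen \cite{MM} for coefficients that are close to constant in a strong norm. Here the closeness is only weak. The doubling of a boundary layer exponent by duality is familiar from periodic homogenization \cite{Su}. Our counterexample is based on the classical Dini criterion for minimal thinness \cite{Da}. In the probabilistic part we use the multiscale Poincar\'e inequality \cite{AKM}, a logarithmic bound for shifted square functions as in \cite{Mu}, and the comparison of ergodic averages with reverse martingales as in \cite{JKRW}. We prove the versions that we need. As in \cite{FR}, the equations are scalar; we use the maximum principle and the De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT}.

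\smallskip
{\bf Notation.} We write $B_r^+=B_r\cap\hs$ and call $B_r\cap\partial\hs$ its flat part. For a unit vector $n$ we set $\h_n=\{x\cdot n>0\}$. Solutions on a half-space are in $H^1$ of its bounded open subsets. We abbreviate
\[
\|f\|_r:=\frac1r\Big(\fint_{B_r^+}|f|^2\Big)^{1/2},\qquad\delta^\h_r:=\delta_r+\|(\tp,\ts)\|_r,
\]
and call $f$ sublinear if $\|f\|_r\to0$ as $r\to\infty$. Up to a constant, $\delta_r^\h$ dominates the quantity of the same name in \cite{FR}. The divergence of a matrix field is $(\di\psi)_j=\partial_k\psi_{jk}$, with summation over repeated coordinate indices. The constants $C$, $c$, and those in $\lesssim$ and $\approx$ depend only on $d$ and $\lambda$, unless a subscript indicates otherwise.

\section{Main Results}

A \emph{modulus} is a nonincreasing function $\omega:[1,\infty)\to(0,1]$ such that $\omega(r)\to0$ as $r\to\infty$ and $r\omega(r)$ is nondecreasing. We set
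\[
\Omega(r):=\int_r^\infty\omega(s)^{2/3}\,\frac{ds}s .
\]

\begin{theorem}\label{Deterministic}
Let $a$ satisfy \eqref{Elliptic} and have a whole-space corrector with
\begin{equation}\label{Condition}
\sum_{m\geq0}\delta_{2^m}^{2/3}<\infty .
\end{equation}
Then \eqref{HalfCorrector} has a unique sublinear solution $\tp$, and \eqref{HalfPotential} has a sublinear skew-symmetric solution $\ts$. For all large $r$,
\begin{equation}\label{Rate}
\|\tp\|_r\lesssim\sum_{m:\,2^m\geq r}\delta_{2^m}^{2/3}.
\end{equation}
If $\delta_r\leq\omega(r)$ for a modulus $\omega$ and all large $r$, then $\delta_r^\h\lesssim\Omega(r)$ for all large $r$.
\end{theorem}

The condition and the rate are sharp for every modulus.

\begin{theorem}\label{Optimality}
For every $d\geq2$ and every modulus $\omega$ there is a symmetric field $a$, satisfying \eqref{Elliptic} with $\lambda=\frac14$, which has a whole-space corrector with $\delta_r\leq\omega(r)$ for $r\geq1$ and for which the following holds.
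\begin{itemize}
\item[i)] If $\Omega(1)=\infty$, then \eqref{HalfCorrector} has no sublinear solution.
\item[ii)] If $\Omega(1)<\infty$, the sublinear solution satisfies $\|\tp\|_r\geq c\,\Omega(r)$ for all large $r$.
\end{itemize}
\end{theorem}

Thus the bound $\delta_r=O((\log r)^{-s})$ guarantees a half-space corrector if and only if $s>\frac32$, whereas \eqref{OldCondition} asks for $s>6$. For $0<\gamma\leq1$, the bound $\delta_r=O(r^{-\gamma})$ gives $\delta_r^\h=O(r^{-2\gamma/3})$ and nothing better.

The obstruction in Theorem \ref{Optimality} almost surely does not occur in a stationary medium, even if the half-space is chosen after looking at the medium.

\begin{theorem}\label{Random}
For every stationary ergodic ensemble there is a set of full probability on which the following holds. For every half-space $\h\subset\R^d$, with inner unit normal $n$, the problem
\[
-\di\big(a(n+\nabla\tp)\big)=0\ \text{ in }\h,\qquad\tp=0\ \text{ on }\partial\h
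\]
has a unique sublinear solution. For every $x_0\in\partial\h$ there is a skew-symmetric field $\sigma^{\h,x_0}$ with $\di\sigma^{\h,x_0}=a(n+\nabla\tp)-a_{hom}n$ in $\h$, such that
\begin{equation}\label{Uniform}
\lim_{r\to\infty}\ \sup_{\h}\ \sup_{x_0\in\partial\h,\ |x_0|\leq r}\ \frac1{r^2}\fint_{B_r(x_0)\cap\h}|(\tp,\sigma^{\h,x_0})|^2=0 .
\end{equation}
\end{theorem}

To pass from correctors to regularity we use the following result, which requires no summability. Let
\[
\Exc(r):=\inf_{b\in\R}\fint_{B_r^+}|\nabla u-b(e_d+\nabla\tp)|^2 .
\]

\begin{quoted}[{\cite[Theorem 2]{FR}}]
For $\alpha\in(0,1)$ there is $C_\alpha=C(d,\lambda,\alpha)$ with the following property. Assume \eqref{Elliptic}--\eqref{Corrector} and $\delta_r^\h\leq1/C_\alpha$ for all $r\geq r^*$. If $u\in H^1(B_R^+)$ is $a$-harmonic and vanishes on the flat part, then for $r^*\leq r\leq R$
\begin{equation}\label{Decay}
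\Exc(r)\leq C_\alpha\Big(\frac rR\Big)^{2\alpha}\Exc(R),\qquad\fint_{B_r^+}|\nabla u|^2\lesssim\fint_{B_R^+}|\nabla u|^2 .
\end{equation}
\end{quoted}

By the Poincar\'e and Caccioppoli inequalities, \eqref{Decay} implies
\begin{equation}\label{Lipschitz}
\|u\|_r\lesssim\|u\|_R\qquad\text{for }r^*\leq r\leq R .
\end{equation}
Letting $R\to\infty$, we see that once a sublinear pair $(\tp,\ts)$ exists, $\tp$ is the only sublinear solution of \eqref{HalfCorrector}.

\begin{corollary}\label{Regularity}
Let $a$ be as in Theorem \ref{Deterministic}, or in the set of full probability of Theorem \ref{Random}. For $\alpha\in(0,1)$ there is one radius $r^*=r^*(a,\alpha)<\infty$ such that the following holds whenever $\max\{r^*,|x_0|\}\leq r\leq R$.
\begin{itemize}
\item[i)] The estimates \eqref{Decay} hold around $x_0$ in every half-space $\h$ with $x_0\in\partial\h$.
\item[ii)] Let $\mathcal O$ be any convex open set with $x_0\in\partial\mathcal O$. If $u\in H^1(B_R(x_0))$ vanishes outside $\mathcal O$ and is $a$-harmonic in $\mathcal O\cap B_R(x_0)$, then
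\[
\fint_{B_r(x_0)}|\nabla u|^2\lesssim\fint_{B_R(x_0)}|\nabla u|^2 .
\]
\end{itemize}
Moreover, on every half-space $\h=x_0+\h_n$, each $a$-harmonic function with zero boundary values and $\fint_{B_R\cap\h}u^2=o(R^{2+2\alpha})$ is a multiple of $n\cdot(x-x_0)+\tp$.
\end{corollary}

\subsection{Strategy for the construction of the correctors}\label{Strategy}

Throughout Steps 1--4 we assume \eqref{Elliptic}, \eqref{Corrector}, and $\delta_r\to0$. Let $X_i=x_i+\phi_i$, let $\nabla X$ be the matrix with columns $\nabla X_i$, and set
\[
G:=(\nabla X,a\nabla X),\qquad\bar G:=(\mathrm{Id},a_{hom}).
\]
Then $G-\bar G=(\nabla\phi,\di\sigma)$. By Caccioppoli's inequality, $G(R\,\cdot)\rightharpoonup\bar G$ in $L^2_{loc}$ as $R\to\infty$. Hence every $H$-limit of $a(R\,\cdot)$ equals $a_{hom}$. By the compactness theorem of Murat and Tartar \cite{MT}, $a_{hom}$ is $\lambda$-elliptic and bounded by $1/\lambda$, and solutions of Dirichlet problems for $a(R\,\cdot)$ converge weakly in $H^1$ to those for $a_{hom}$.

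We allow a different effective matrix on each scale. Let $\mathcal N$ be a closed ball of small radius $c(d,\lambda)$ around $\bar G$. For $A=(A',A'')\in\mathcal N$ set
\[
\bar a:=A''(A')^{-1},\qquad\phi_i^A:=X\cdot(A')^{-1}e_i-x_i,\qquad q_i^A:=a(e_i+\nabla\phi_i^A)-\bar ae_i .
\]
Then $\bar a$ is uniformly elliptic, $\di q_i^A=0$, and
\begin{equation}\label{Local}
(\nabla\phi^A,q^A)=(G-A)(A')^{-1}.
\end{equation}

\smallskip\noindent{\bf Step 1: A flux estimate up to the boundary.}
For a ball $B$ of radius $t$ we use the scale-invariant $H^{-1}$ norm
\[
[f]_B:=\sup\Big\{\fint_Bf\cdot F:\ F\in H^1_0(B),\ t^2\fint_B|\nabla F|^2\leq1\Big\}.
\]
For a half-ball $D$ let $\varrho(x)=\operatorname{dist}(x,\partial D)$ and $B^x=B_{\varrho(x)/2}(x)$, and define
\[
\eps(D,A)^2:=\fint_D[G-A]_{B^x}^2\,dx .
\]

\begin{lemma}\label{Flux}
Let $D=B_1^+$, $A\in\mathcal N$, and $\eps=\eps(D,A)$.
\begin{itemize}
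\item[i)] Let $w\in H^1(D)$ be $a$-harmonic. Let $F$ be a vector field with $|F|\leq1$ and $\varrho(x)^2\fint_{B^x}|\nabla F|^2\leq1$ for all $x\in D$. Then
\[
\Big|\int_DF\cdot(a-\bar a)\nabla w\Big|\lesssim\eps\,\|\nabla w\|_{L^2(D)} .
\]
If $F=0$ outside $B_{1/4}$, the last norm may be taken over $B_{1/2}^+$.
\item[ii)] There is $\tilde\phi\in\phi_d^A+H^1_0(D)$ with $\|\nabla\tilde\phi\|_{L^2(D)}+\|\phi_d^A-\tilde\phi\|_{L^2(D)}\lesssim\eps$.
\end{itemize}
\end{lemma}

Part i) imposes no boundary condition on $w$, and it uses no corrector for the transposed field.

\smallskip\noindent{\bf Step 2: Expansion of the slope.}
Fix a smooth radially nonincreasing function $\eta$ with $\eta=1$ on $B_{1/8}$ and support in $B_{1/4}$. Let $\bar a_s$ be the symmetric part of $\bar a$. For a unit vector $n$, the function
\[
P(y):=c_{A,n}\,(n\cdot y)\,(y\cdot\bar a_s^{-1}y)^{-d/2}
\]
is a derivative of a multiple of the fundamental solution, so it is $\bar a$-harmonic for $y\neq0$. The functions
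\[
J:=\di\big(\bar a\nabla((\eta-1)P)\big),\qquad\zeta(y):=(\eta(y)-\eta(2y))P(y)
\]
are therefore smooth and supported in $B_{1/4}$. We fix $c_{A,n}>0$ by requiring $\int_{\h_n}(n\cdot y)J\,dy=1$. This is possible: a linear change of variables reduces to $\bar a=\mathrm{Id}$, where Green's formula on a large half-ball shows that the integral equals $d\int_{\partial B_1\cap\h_n}(n\cdot y)P$. All these objects are smooth in $(A,n)$.

For $n=e_d$ we define the slope and the excess of $u$ on scale $r$ by
\[
\Lambda_r^A(u):=r^{-d-1}\int_{\hs}u(x)J(x/r)\,dx,\qquad E(r):=\min_{b\in\R}\frac1r\fint_{B_r^+}|u-bx_d| .
\]
Since $\Lambda_r^A(x_d)=1$ for every $A$, we have
\begin{equation}\label{SlopeBasic}
\frac1r\fint_{B_r^+}|u-\Lambda_r^A(u)x_d|\lesssim E(r),\qquad|\Lambda_r^A(u)-\Lambda_r^{\tilde A}(u)|\lesssim|A-\tilde A|\,E(r).
\end{equation}
Moreover $\di(\bar a\nabla\zeta)=J-2^{d+1}J(2\,\cdot)$. So if $u$ vanishes on the flat part,
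\begin{equation}\label{SlopeIdentity}
\Lambda_{1/2}^A(u)-\Lambda_1^A(u)=\int_{\hs}\nabla\zeta\cdot\bar a\nabla u .
\end{equation}

\begin{lemma}\label{OneStep}
Let $u\in H^1(B_1^+)$ be $a$-harmonic and vanish on the flat part. Let $A\in\mathcal N$, $\eps=\eps(B_1^+,A)$, $b=\Lambda_1^A(u)$, and $L=\int_{\hs}\nabla\zeta\cdot\bar a\nabla\phi_d^A$. Then $|L|\lesssim\eps$, and
\begin{align}
E(\theta)&\leq C\theta E(1)+C_\theta\,\eps\,(|b|+E(1))\qquad\text{for }0<\theta\leq\tfrac1{16},\label{StepExcess}\\
|\Lambda_{1/2}^A(u)-(1+L)b|&\lesssim\eps\,(E(1)+\eps|b|).\label{StepSlope}
\end{align}
\end{lemma}

The error in \eqref{StepSlope} is quadratic, and the main term $L$ is linear in $G-A$.

\smallskip\noindent{\bf Step 3: A criterion for existence.}
Define a smooth kernel $K$ by
\[
K(A,n,y)\cdot(g',g''):=\nabla\zeta(y)\cdot\bar a\,g'(A')^{-1}n\qquad\text{for matrices }g',g''.
\]
Given a sequence $A_m\in\mathcal N$, a unit vector $n$, and a point $x_0$, set
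\begin{align*}
\eps_m&:=\eps\big(x_0+(B_{2^m}\cap\h_n),A_m\big)+|A_{m+1}-A_m|,\\
L_m&:=\int_{\h_n}K(A_m,n,y)\cdot\big(G(x_0+2^my)-A_m\big)\,dy,\\
\Xi_M(n,x_0)&:=\Big(\sum_{m\geq M}\eps_m^2\Big)^{1/2}+\sup_{N'\geq N\geq M}\Big|\sum_{m=N}^{N'}L_m\Big| .
\end{align*}
These definitions are compatible with rigid motions, so we state the criterion for $n=e_d$ and $x_0=0$. By \eqref{Local}, $L_m$ is then the quantity $L$ of Lemma \ref{OneStep} on scale $2^m$.

\begin{proposition}\label{Criterion}
There is $c_0=c_0(d,\lambda)>0$ such that, if $\Xi_M\leq c_0$, then \eqref{HalfCorrector} has a solution with
\begin{equation}\label{CriterionBound}
\|\tp\|_{2^{m-1}}\lesssim\Xi_m^{1/2}\qquad\text{for all }m\geq M .
\end{equation}
If $\sum_m\eps_m^2<\infty$, then \eqref{HalfCorrector} has a sublinear solution if and only if $\sum_mL_m$ converges.
\end{proposition}

The vector potential requires no further summability.

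\begin{lemma}\label{Potential}
Let $\tp$ solve \eqref{HalfCorrector} and set $\varpi(r):=\inf_{k\in\R}\|\tp-\phi_d-k\|_r$. Then $\varpi$ is integrable near $0$, and \eqref{HalfPotential} has a skew-symmetric solution with
\begin{equation}\label{PotentialBound}
\|\ts-\sigma_d\|_r\lesssim\int_0^1\varpi(8tr)\,dt\qquad\text{for all }r>0 .
\end{equation}
If $s:=\|\tp\|_{16r}+\delta_{16r}\leq1$, the right-hand side is at most $Cs^c$.
\end{lemma}

\smallskip\noindent{\bf Step 4: Verification of the criterion.}
In the deterministic case the series converges absolutely.

\begin{lemma}\label{VerifyDet}
Let $A_m=\bar G$, $n=e_d$, and $x_0=0$. Let $w_m$ be the $a$-harmonic function in $\phi_d+H^1_0(B_{2^m}^+)$. If $\delta_{2^{m+1}}\leq\frac18$, then
\[
\eps_m^2+|L_m|+\|w_m\|_{2^m}\lesssim\delta_{2^{m+1}}^{2/3}.
\]
\end{lemma}

In the random case we use cancellations between the scales. By \cite[Lemma 1 and the proof of Corollary 1]{GNO}, a stationary ergodic ensemble has a whole-space corrector such that $\delta_r\to0$ almost surely and $G$ is stationary, with $\E|G|^2\lesssim1$ and $\E G=\bar G$.

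\begin{lemma}\label{VerifyRandom}
For a stationary ergodic ensemble let $A_m=\fint_{[0,2^m)^d}G$. Almost surely, $A_m\in\mathcal N$ for all large $m$, and
\begin{equation}\label{UniformXi}
\lim_{M\to\infty}\ \sup_{|n|=1,\ |x_0|\leq2^M}\Xi_M(n,x_0)=0 .
\end{equation}
\end{lemma}

\section{Construction of the Half-Space Correctors}

\subsection{Step 1 -- The flux estimate}
We have $[f]_B^2\lesssim\fint_B|f|^2$, and $[f]_{B'}\lesssim[f]_B$ for balls $B'\subset B$ of comparable radii. We also use Ne\v cas' inequality \cite{Ne} and its trivial converse: for a ball of radius $t$,
\begin{equation}\label{Necas}
[\nabla f]_B^2\approx t^{-2}\fint_B\Big|f-\fint_Bf\Big|^2 .
\end{equation}
Finally, Meyers' estimate \cite{Me} provides $p=p(d,\lambda)>2$ such that
\begin{equation}\label{Meyers}
\Big(\fint_{\frac12B}|\nabla w|^p\Big)^{1/p}\lesssim\Big(\fint_B|\nabla w|^2\Big)^{1/2}\qquad\text{if $w$ is $a$-harmonic in }B .
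\end{equation}
We begin with an interior estimate.

\begin{lemma}\label{Interior}
If $w\in H^1(B)$ is $a$-harmonic and $A\in\mathcal N$, then
\[
[(a-\bar a)\nabla w]_{\frac12B}\lesssim[G-A]_B\Big(\fint_B|\nabla w|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $B=B_1$ and $\beta=[G-A]_B$. We may assume that $\beta>0$ is small. Subtract from $\phi^A$ its mean on $B$. By \eqref{Local} and \eqref{Necas}, $\|\phi^A\|_{L^2(B)}+\|q^A\|_{H^{-1}(B)}\lesssim\beta$. Set $\kappa=(\frac12-\frac1p)/(d+4)$, $N=\lceil1/\kappa\rceil$, and $h=1/(4N)$.

Let $\frac12+2h\leq s\leq1$, and let $w$ be $a$-harmonic in $B_s$ with $\|\nabla w\|_{L^2(B_s)}=1$. We claim that $w=w'+w''$ in $B_{s-2h}$, where $w'$ is $a$-harmonic and
\begin{equation}\label{Split}
\|\nabla w'\|_{L^2(B_{s-2h})}\lesssim\beta^\kappa,\qquad\|(a-\bar a)\nabla w''\|_{H^{-1}(B_{s-2h})}\lesssim\beta .
\end{equation}
Applying this $N$ times, each time to the previous $w'$, proves the lemma, because $\beta^{N\kappa}\leq\beta$.

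Let $v$ be $\bar a$-harmonic in $B_{s-h}$ with the boundary values of $w$. By \eqref{Meyers} and the $W^{1,p}$ estimate for constant coefficients, $\|\nabla v\|_{L^p}\lesssim1$. Let $\rho=\beta^{1/(d+4)}\leq h/2$. Take a smooth cutoff $\chi$ on scale $\rho$ which equals $1$ on $B_{s-h-2\rho}$ and is supported in $B_{s-h-\rho}$. The function $z=w-v-\chi\phi_i^A\partial_iv\in H^1_0(B_{s-h})$ solves
\[
-\di(a\nabla z)=\di\big((1-\chi)(a-\bar a)\nabla v+\phi_i^Aa\nabla(\chi\partial_iv)\big)+q_i^A\cdot\nabla(\chi\partial_iv).
\]
Interior estimates give $\|\nabla(\chi\nabla v)\|_{C^1}\lesssim\rho^{-d/2-2}$. Hence
\[
\|\nabla z\|_{L^2}\lesssim\rho^{\frac12-\frac1p}+\rho^{-\frac d2-2}\beta\lesssim\beta^\kappa .
\]
In $B_{s-2h}$ we have $\chi=1$ and $\|\nabla v\|_{C^2}\lesssim1$, so there the right-hand side of the equation has $H^{-1}$ norm $\lesssim\beta$. Thus $z=w'+z'$, with $w'$ $a$-harmonic, $z'\in H^1_0(B_{s-2h})$, and $\|\nabla z'\|_{L^2}\lesssim\beta$. This gives the first bound in \eqref{Split}. For $w''=v+\phi_i^A\partial_iv+z'$, the second follows from
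\[
(a-\bar a)\nabla w''=\partial_iv\,(q_i^A-\bar a\nabla\phi_i^A)+(a-\bar a)(\phi_i^A\nabla\partial_iv+\nabla z').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Flux}]
Choose a Whitney covering of $D$ by balls $B^j=B_{t_j}(y_j)$ of bounded overlap, with $t_j=\varrho(y_j)/16$, together with a partition of unity $\chi_j\in C_c^\infty(\frac12B^j)$ such that $|\nabla\chi_j|\lesssim1/t_j$. For $x\in B^j$ we have $15t_j\leq\varrho(x)\leq17t_j$ and $6B^j\subset B^x$. Therefore the numbers $\beta_j:=[G-A]_{6B^j}$ satisfy
\begin{equation}\label{Whitney}
\sum_j|B^j|\,\beta_j^2\lesssim\eps^2 .
\end{equation}

i) Since $t_j^2\fint_{B^j}|\nabla(\chi_jF)|^2\lesssim1$, Lemma \ref{Interior} gives
\[
\Big|\int\chi_jF\cdot(a-\bar a)\nabla w\Big|\lesssim|B^j|^{1/2}\beta_j\,\|\nabla w\|_{L^2(B^j)} .
\]
Sum over $j$, using the Cauchy--Schwarz inequality and \eqref{Whitney}. The balls $B^j$ that meet $B_{1/4}$ lie in $B_{1/2}^+$, which gives the last assertion.

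ii) Let $\tilde\phi=\sum_j\chi_j\fint_{B^j}\phi_d^A$. Every $B^i$ that meets $B^j$ has comparable radius and lies in $6B^j$. So \eqref{Necas} yields
\[
\fint_{B^j}\big(|\nabla\tilde\phi|^2+\varrho^{-2}|\phi_d^A-\tilde\phi|^2\big)\lesssim\beta_j^2 .
\]
Sum over $j$, and recall that a function $f\in H^1(D)$ with $f/\varrho\in L^2(D)$ lies in $H^1_0(D)$.
\end{proof}

\subsection{Step 2 -- The expansion of the slope}
If $f\in H^1(B_1^+)$ vanishes on the flat part and solves $-\di(a\nabla f)=\di g$, then
\begin{equation}\label{Caccioppoli}
\|\nabla f\|_{L^2(B_{1/2}^+)}\lesssim\|f\|_{L^1(B_1^+)}+\|g\|_{L^2(B_1^+)} .
\end{equation}
For $g=0$ this follows from the local bound $\sup_{B_{3/4}^+}|f|\lesssim\|f\|_{L^1(B_1^+)}$ and Caccioppoli's inequality. In general one first subtracts the solution in $H^1_0(B_1^+)$.

\begin{proof}[Proof of Lemma \ref{OneStep}]
All integrals are over $D=B_1^+$. With $\tilde\phi$ from Lemma \ref{Flux},
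\[
L=\int\nabla\zeta\cdot\bar a\nabla\tilde\phi-\int(\phi_d^A-\tilde\phi)\,\di(\bar a\nabla\zeta),
\]
so $|L|\lesssim\eps$.

The function $w=u-b(x_d+\phi_d^A)$ is $a$-harmonic, and
\[
w+b\tilde\phi=(u-bx_d)-b(\phi_d^A-\tilde\phi)
\]
vanishes on the flat part. By \eqref{Caccioppoli} and \eqref{SlopeBasic}, $\|\nabla w\|_{L^2(B_{1/2}^+)}\lesssim E(1)+\eps|b|$. Since $\zeta\in H^1_0(D)$, both $\int\nabla\zeta\cdot\bar ae_d$ and $\int\nabla\zeta\cdot a\nabla w$ vanish. Thus \eqref{SlopeIdentity} becomes
\[
\Lambda_{1/2}^A(u)-b=bL+\int\nabla\zeta\cdot(\bar a-a)\nabla w,
\]
and Lemma \ref{Flux} i) gives \eqref{StepSlope}.

We prove \eqref{StepExcess} by duality. The quantity $\theta|B_\theta^+|E(\theta)$ is the supremum of $\int ug$ over all $g$ that vanish outside $B_\theta^+$ and satisfy $|g|\leq1$ and $\int gx_d=0$. For such $g$ let $z(x)=\int\Gamma(x,y)g(y)\,dy$, where $\Gamma$ is the Dirichlet Green function of $-\di\bar a\nabla$ on $\hs$. Then $\|z\|_{W^{2,2d}(D)}\lesssim1$. Hence $F=\nabla(\eta z)$ is admissible in Lemma \ref{Flux} i), up to a constant factor.

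For $\frac18\leq|x|\leq1$ and $y\in B_{1/16}^+$ we have $\Gamma(x,y)=y_d\,\partial_{y_d}\Gamma(x,0)+O(|y|^2)$, and likewise for $\nabla_x\Gamma$. So $|z|+|\nabla z|\lesssim\theta^{d+2}$ on the support of $\nabla\eta$. With $f=u-bx_d$ we obtain
\begin{align*}
\int ug=\int fg&=\int\nabla(\eta z)\cdot\bar a\nabla f+O\big(\theta^{d+2}\|f\|_{L^1(D)}\big)\\
&=\int\nabla(\eta z)\cdot(\bar a-a)\nabla u+O\big(\theta^{d+2}E(1)\big).
\end{align*}
By Lemma \ref{Flux} i) and \eqref{Caccioppoli}, the last integral is at most $C\eps(|b|+E(1))$.
\end{proof}

\subsection{Step 3 -- The criterion and the vector potential}

\begin{proof}[Proof of Proposition \ref{Criterion}]
Let $u\in H^1(B_{2^N}^+)$ be $a$-harmonic and vanish on the flat part. Write
\[
E_j=E(2^j),\quad b_j=\Lambda_{2^j}^{A_j}(u),\quad o_N=2^{-N}\fint_{B_{2^N}^+}|u-x_d|,\quad\Sigma_m^2=\sum_{j\geq m}\eps_j^2 .
\]
Let $m<N$. Suppose that $o_N\leq c_0$, that $\Sigma_m\leq c_0$, and that $b_j\in[\frac12,2]$ for $m<j\leq N$.

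Fix $\theta=2^{-s}\leq\frac1{16}$ with $C\theta\leq\frac14$ in \eqref{StepExcess}, and take $c_0$ so small that $C_\theta c_0\leq\frac14$. Then $E_{j-s}\leq\frac12E_j+C\eps_j$ for $m<j\leq N$. Also $E_j\lesssim o_N$ for $N-s<j\leq N$. Taking $\ell^2$ norms and absorbing, we get
\begin{equation}\label{SquareExcess}
\sum_{j=m}^NE_j^2\lesssim o_N^2+\Sigma_m^2 .
\end{equation}
By \eqref{StepSlope} and \eqref{SlopeBasic}, for $m<j\leq N$,
\[
\frac{b_{j-1}}{b_j}=1+L_j+O\big(\eps_j^2+\eps_jE_j+\eps_{j-1}E_{j-1}\big).
\]
Since $|L_j|\lesssim\eps_j$, these ratios are close to $1$. Taking logarithms and summing gives
\begin{equation}\label{LogSlope}
\log\frac{b_m}{b_N}=\sum_{j=m+1}^NL_j+O\big(o_N^2+\Sigma_m^2\big).
\end{equation}

Now let $\Xi_M\leq c_0$, and let $u=u^N$ be the $a$-harmonic function in $x_d+H^1_0(B_{2^N}^+)$. By the $H$-convergence noted in Section \ref{Strategy}, $o_N\to0$. Moreover $|b_N-1|\lesssim o_N$. For small $c_0$ and large $N$, downward induction with \eqref{LogSlope} shows that $|b_m-1|\leq C(o_N+\Xi_m)\leq\frac12$ for $M\leq m\leq N$. With \eqref{SquareExcess} and \eqref{SlopeBasic} this yields
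\[
2^{-m}\fint_{B_{2^m}^+}|u^N-x_d|\lesssim o_N+\Xi_m\qquad\text{for }M\leq m\leq N .
\]
By \eqref{Caccioppoli}, a subsequence of $u^N$ converges weakly in every $H^1(B_r^+)$ to a limit $u$. Then $\tp=u-x_d$ solves \eqref{HalfCorrector} and satisfies $2^{-m}\fint_{B_{2^m}^+}|\tp|\lesssim\Xi_m$. Local boundedness of $u$ gives $|\tp|\lesssim2^m$ on $B_{2^{m-1}}^+$, and \eqref{CriterionBound} follows.

Finally let $\sum\eps_m^2<\infty$. If $\sum L_m$ converges, then $\Xi_m\to0$ and the solution just constructed is sublinear. Conversely, let $\tp$ be a sublinear solution. For $u=x_d+\tp$ we have $o_N\to0$ and $b_j\to1$. By \eqref{LogSlope}, $\sum L_m$ satisfies the Cauchy criterion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Potential}]
Let $w=\tp-\phi_d=(x_d+\tp)-X_d$. The first term satisfies the boundary H\"older estimate and the second the interior one. So there is $\kappa=\kappa(d,\lambda)>0$ with
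\[
\varpi(8tr)\lesssim\min\big\{t^{\kappa-1}(1+s),\ t^{-d/2-1}s\big\}\qquad\text{for }0<t\leq1 .
\]
This proves the integrability of $\varpi$ and the last assertion.

The field $q=a\nabla w$ is divergence-free in $\hs$. We need a skew-symmetric $\psi$ with $\di\psi=q$, and then set $\ts=\sigma_d+\psi$. Caccioppoli's inequality, with $x_d$ times a radial cutoff as the weight, gives
\begin{equation}\label{Weighted}
\Big(\fint_{B_{2r}^+}x_d^2|q|^2\Big)^{1/2}\lesssim r\,\varpi(4r).
\end{equation}
Identify $q$ with a closed $(d-1)$-form. Skew-symmetric fields then correspond to $(d-2)$-forms, and the divergence to the exterior derivative $\mathrm d$. We apply the homotopy formula twice. It holds for closed $L^2_{loc}$ forms by mollification.

For $0\leq\tau\leq1$, the map $T_\tau(x)=x+\tau|x|e_d$ sends $\hs$ injectively into itself, with $|DT_\tau|\leq2$ and $\det DT_\tau\geq1$. Hence $q=T_1^*q+\mathrm d\psi_1$, where
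\[
|\psi_1(x)|\lesssim\int_0^{|x|}|q(x+\tau e_d)|\,d\tau .
\]
Hardy's inequality in the variable $x_d$ gives $\|\psi_1\|_{L^2(B_r^+)}\lesssim\|x_dq\|_{L^2(B_{2r}^+)}$. By \eqref{Weighted}, $\|\psi_1\|_r\lesssim\varpi(4r)$.

Next use the homotopy $tT_1$ for $t_0\leq t\leq1$. Since $d\geq2$,
\[
\|(t_0T_1)^*q\|_{L^2(B_r^+)}\lesssim t_0^{d/2-1}\|q\|_{L^2(B_{2t_0r}^+)}\to0\qquad\text{as }t_0\to0 .
\]
The point $y=tT_1(x)$ satisfies $y_d\geq t|x|$. So the integrand in the homotopy formula is bounded by $Ct^{d-2}|x||q(y)|\leq Ct^{d-3}y_d|q(y)|$. By Minkowski's inequality and \eqref{Weighted}, the integral converges in $L^2(B_r^+)$ as $t_0\to0$. We obtain $T_1^*q=\mathrm d\psi_2$ with
\[
\|\psi_2\|_r\lesssim\int_0^1t^{d-2}\varpi(4tr)\,dt .
\]
Since $\varpi(r)\lesssim\varpi(r')$ for $r\leq r'\leq2r$, the field $\psi=\psi_1+\psi_2$ satisfies \eqref{PotentialBound}.
\end{proof}

\subsection{Step 4 -- Verification of the criterion}

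\begin{proof}[Proof of Lemma \ref{VerifyDet}]
Rescale so that $2^m=1$. Let $D=B_1^+$, $\delta=\delta_2$, and $\ell=\delta^{2/3}\leq\frac14$, so that $\delta^2=\ell^3$. We may assume $\delta>0$. Caccioppoli's inequality for $\phi_i$, with a cutoff supported in the $4\ell$-neighborhood of $\partial D$, gives
\begin{equation}\label{Layer}
\int_{D\cap\{\varrho<2\ell\}}|G-\bar G|^2\lesssim\ell+\ell^{-2}\delta^2\lesssim\ell .
\end{equation}
We bound $[G-\bar G]_{B^x}^2$ by $C\fint_{B^x}|G-\bar G|^2$ if $\varrho(x)<\ell$, and by $C\ell^{-2}\fint_{B^x}|(\phi,\sigma)|^2$ otherwise. Fubini's theorem then yields $\eps_m^2\lesssim\ell$.

Let $f\in H^1(D)$ and $|F|+\varrho|\nabla F|\lesssim1$. Cut off at distance $\ell$ from $\partial D$ and integrate by parts in the interior. This gives
\begin{equation}\label{LayerSplit}
\Big|\int_DF\cdot\nabla f\Big|\lesssim\ell^{1/2}\|\nabla f\|_{L^2(D\cap\{\varrho<2\ell\})}+\int_{D\cap\{\varrho>\ell\}}\frac{|f|}\varrho .
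\end{equation}
With $f=\phi_d$ and \eqref{Layer}, we get $|L_m|\lesssim\ell+\ell^{-1/2}\delta\lesssim\ell$.

To estimate $w_m$ we work with its square. Local boundedness of $X_d$ gives $|\phi_d|\lesssim1$ on $B_{3/2}$. Test the equation for $\phi_d$ with $\chi^2\phi_d^3$, where $\chi$ is a cutoff for $B_1$ in $B_{3/2}$. By Young's inequality,
\[
\int_{B_1}|\nabla(\phi_d^2)|^2\lesssim\int_{B_{3/2}}(\phi_d^2+\phi_d^4)\lesssim\delta^2 .
\]
Let $W$ be the $a$-harmonic function in $\phi_d^2+H^1_0(D)$, so that $\|\nabla W\|_{L^2(D)}\lesssim\delta$. The function $w_m$ is bounded, and $w_m^2$ is a subsolution with the same boundary values as $W$. Hence $w_m^2\leq W$.

Let $z\in H^1_0(D)$ solve $-\di(a_{hom}\nabla z)=1$. As $D$ is convex, a barrier gives $0\leq z\lesssim\varrho$, and interior estimates give $|\nabla z|+\varrho|\nabla^2z|\lesssim1$. Now
\[
\int_DW=\int_D\phi_d^2+\int_D\nabla z\cdot(a_{hom}-a)\nabla W-\int_D\nabla z\cdot a_{hom}\nabla(\phi_d^2).
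\]
By Lemma \ref{Flux} i), the second term is $O(\ell^{1/2}\delta)$. By \eqref{LayerSplit}, the third is $O(\ell^{1/2}\delta+\delta^2/\ell)$. Thus $\int_Dw_m^2\lesssim\ell^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{VerifyRandom}]
By the ergodic theorem, $A_m\to\bar G$ almost surely. Applying \eqref{Meyers} to $X_i$ on large balls and using the ergodic theorem again, we get $\E|G|^p\lesssim1$. Set
\[
g_m(y):=G(2^my)-A_m,\qquad Q_jf(x):=\fint_{x+[0,2^j)^d}f .
\]
We bound both parts of $\Xi_M$ by quantities that do not depend on the half-space.

\smallskip\noindent{\bf Part 1:} A square function. For $k\geq0$ let
\[
S_{k,M}(y)^2:=\sum_{m\geq M}|Q_{-k}g_m(y)|^2 .
\]
Fix a large radius $R_0=R_0(d)$. We claim that
\begin{equation}\label{Shifted}
\big(\E\,S_{k,0}(y)^p\big)^{1/p}\lesssim1+k\qquad\text{for }|y|\leq R_0 .
\end{equation}
Indeed, $Q_{-k}g_m(y)=\int\vartheta_mG$, where $\vartheta_m=2^{-md}\vartheta(2^{-m}\cdot)$ and
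\[
\vartheta=2^{kd}1_{y+[0,2^{-k})^d}-1_{[0,1)^d}.
\]
The function $\vartheta$ is supported in a fixed ball and satisfies
\[
|\hat\vartheta(\xi)|\lesssim\min\{|\xi|,1,2^k/|\xi|\},\qquad\|\vartheta(\cdot-h)-\vartheta\|_{L^1}\lesssim\min\{1,2^k|h|\}.
\]
Therefore $\sum_m|\hat\vartheta(2^m\xi)|^2\lesssim1+k$, and
\[
\sum_m\int_{|x|>2|h|}|\vartheta_m(x-h)-\vartheta_m(x)|\,dx\lesssim\sum_{m:\,2^m\geq c|h|}\min\{1,2^{k-m}|h|\}\lesssim1+k .
\]
The vector-valued Calder\'on--Zygmund theorem \cite{BCP} bounds the norm of a convolution operator from $L^p(\R^d)$ to $L^p(\R^d;\ell^2)$ by a multiple of its $L^2$ norm plus its H\"ormander constant. Here this gives $C(1+k)$. Following Calder\'on \cite{Ca}, apply this bound to $G1_{B_R}$ with finitely many $m$, take expectations, divide by $|B_R|$, and let $R\to\infty$. Stationarity and monotone convergence give \eqref{Shifted}.

Let $\tau=\frac12(\frac12-\frac1p)$ and
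\[
\Theta_M:=\sum_{k\geq0}2^{-\tau k}\|S_{k,M}\|_{L^p(B_{R_0})}.
\]
By \eqref{Shifted}, $\Theta_0<\infty$ almost surely. Hence $\Theta_M\to0$ by dominated convergence. Taking $k=1$ and $y=0$ in \eqref{Shifted} also shows that $\sum_m|A_{m+1}-A_m|^2<\infty$ almost surely.

\smallskip\noindent{\bf Part 2:} The quadratic terms. For a ball $B=B_t(x)$ with $2^{-j-1}<t\leq2^{-j}\leq1$, the multiscale Poincar\'e inequality reads
\begin{equation}\label{Multiscale}
[f]_B\lesssim\sum_{k\geq j}2^{j-k}\Big(\fint_{B_{C2^{-j}}(x)}|Q_{-k}f|^2\Big)^{1/2},\qquad C=C(d).
\end{equation}
To see this, let $\Pi_k$ average over the cubes of the grid $z+2^{-k}\mathbb Z^d$. For $F\in H^1_0(B)$,
\[
\int Ff=\int\Pi_jF\,\Pi_jf+\sum_{k>j}\int(\Pi_kF-\Pi_{k-1}F)\,\Pi_kf .
\]
In the term with index $k\geq j$, the factor involving $F$ is supported in $B_{C2^{-j}}(x)$ and has $L^2$ norm $\lesssim2^{-k}\|\nabla F\|_{L^2}$. Apply the Cauchy--Schwarz inequality and average over $z\in[0,1)^d$ to obtain \eqref{Multiscale}.

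Let $|n|=1$ and $|x_0|\leq2^M$. For $m\geq M$ set $D_m=2^{-m}x_0+(B_1\cap\h_n)$. After rescaling, the square of the first summand of $\eps_m$ is $\fint_{D_m}[g_m]_{B^x}^2\,dx$, where $\varrho$ and $B^x$ refer to $D_m$. Split $D_m$ into the layers
\[
D_{m,j}=\{x\in D_m:\ 2^{-j}<\varrho(x)\leq2^{1-j}\},\qquad j\geq1 .
\]
Let $V_j\subset B_{R_0}$ be the union over all $m\geq M$ of the $C2^{-j}$-neighborhoods of $\partial D_m$. For $m\geq M+j$ the shift $2^{-m}x_0$ has length at most $2^{-j}$, and only $j$ other values of $m$ occur. Hence $|V_j|\lesssim(1+j)2^{-j}$. By \eqref{Multiscale}, Minkowski's inequality, Fubini's theorem, and H\"older's inequality,
\begin{align*}
\Big(\sum_{m\geq M}\int_{D_{m,j}}[g_m]_{B^x}^2\,dx\Big)^{1/2}&\lesssim\sum_{k\geq j}2^{j-k}\|S_{k,M}\|_{L^2(V_j)}\\
&\lesssim\sum_{k\geq j}2^{j-k}2^{-\tau j}\|S_{k,M}\|_{L^p(B_{R_0})}.
\end{align*}
Summing over $j$, we conclude that
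\begin{equation}\label{UniformEps}
\sup_{|n|=1,\ |x_0|\leq2^M}\ \sum_{m\geq M}\eps_m^2\lesssim\Theta_M^2+\sum_{m\geq M}|A_{m+1}-A_m|^2\longrightarrow0\quad\text{almost surely}.
\end{equation}

\smallskip\noindent{\bf Part 3:} A series in a Hilbert space. Fix $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $B_2$. Regard $h_m:=\chi g_m$ as a random element of $\mathcal H=H^{-1/4}(\R^d)$. Let $\mathcal T$ be a bounded Lipschitz map from pairs of matrices to the bounded linear operators from $\mathcal H$ into a Hilbert space $\mathcal H'$. We claim that, almost surely,
\begin{equation}\label{HilbertSeries}
\|h_m\|_{\mathcal H}\to0\qquad\text{and}\qquad\sum_{m\geq0}\mathcal T(A_m)h_m\ \text{ converges in }\mathcal H'.
\end{equation}
In this part the constants may depend on $\mathcal T$.

Let $\mu$ be the sum of the spectral measures of the components of $G$; its mass is $\E|G|^2$. Set $\mathfrak c(\xi)=\int_{[0,1)^d}e^{i\xi\cdot y}\,dy$ and $\nu(\xi)=\min\{|\xi|,|\xi|^{-1}\}$. The spectral measure of $h_m$ is
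\begin{equation}\label{Spectral}
\mu_m(d\xi)=\big\|\chi(y)\big(e^{i2^m\xi\cdot y}-\mathfrak c(2^m\xi)\big)\big\|_{H^{-1/4}_y}^2\,\mu(d\xi)\lesssim\nu(2^m\xi)^{1/2}\mu(d\xi).
\end{equation}
Thus $\sum_m\E\|h_m\|_{\mathcal H}^2<\infty$, which proves the first claim.

Enlarge the probability space by independent variables $Y_j$, $j\in\mathbb Z$, which are uniform on $\{0,1\}^d$ and independent of $a$. Then $Z_j=\sum_{i<j}2^iY_i$ is uniform on $[0,2^j]^d$. Set $a_j=a(\cdot-Z_j)$, and let $\mathcal F_j$ be generated by $a_j,Y_j,Y_{j+1},\dots$. Since $a_{j+1}=a_j(\cdot-2^jY_j)$, we have $\mathcal F_{j+1}\subset\mathcal F_j$. By stationarity, $a_j$ has the law of $a$ and is independent of the whole sequence $(Y_i)$. So $Z_j$ is independent of $\mathcal F_j$, and for an integrable function $f$ of $a$,
\[
\E_jf:=\E[f(a)\,|\,\mathcal F_j]=\fint_{[0,2^j)^d}f\big(a_j(\cdot+z)\big)\,dz .
\]
In particular $\E\|\E_jh_m\|^2=\int|\mathfrak c(2^j\xi)|^2\,d\mu_m$. This tends to $\E\|h_m\|^2$ as $j\to-\infty$, and to $0$ as $j\to\infty$. Hence, in $L^2$,
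\[
h_m=\sum_{l\in\mathbb Z}h_{m,l},\qquad h_{m,l}:=(\E_{m+l}-\E_{m+l+1})h_m .
\]
We have $\big||\mathfrak c(\xi)|^2-|\mathfrak c(2\xi)|^2\big|\lesssim\nu(\xi)^2$. Orthogonality and \eqref{Spectral} therefore give
\begin{equation}\label{Differences}
\sum_m\E\|h_{m,l}\|^2\lesssim\int\sum_m\nu(2^{m+l}\xi)^2\,\nu(2^m\xi)^{1/2}\,d\mu\lesssim2^{-|l|/2}.
\end{equation}

The variable $\hat A_j:=Q_jG(-Z_j)$ is a function of $a_j$, hence $\mathcal F_j$-measurable. With $A_j=Q_jG(0)$ for all $j\in\mathbb Z$, the spectral theorem gives
\[
\E|\hat A_j-A_j|^2+\E|A_{j+1}-A_j|^2\lesssim\int\nu(2^j\xi)^2\,d\mu .
\]
The right-hand side is summable over $j$. By the triangle inequality,
\begin{equation}\label{Lag}
\Big(\sum_m\E|A_m-\hat A_{m+l+1}|^2\Big)^{1/2}\lesssim1+|l| .
\end{equation}

For fixed $l$, the variable $\mathcal T(\hat A_{m+l+1})h_{m,l}$ is $\mathcal F_{m+l}$-measurable and has conditional mean zero given $\mathcal F_{m+l+1}$. These variables are thus reverse martingale differences in $m$, and Doob's $L^2$ inequality controls their partial sums. The error made by replacing $\mathcal T(A_m)$ with $\mathcal T(\hat A_{m+l+1})$ is summed absolutely, using \eqref{Lag} and the Cauchy--Schwarz inequality. After summing over $l$ we obtain
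\[
\E\sup_{N'\geq N\geq M}\Big\|\sum_{m=N}^{N'}\mathcal T(A_m)h_m\Big\|_{\mathcal H'}\lesssim\sum_{l\in\mathbb Z}(1+|l|)\Big(\sum_{m\geq M}\E\|h_{m,l}\|^2\Big)^{1/2}.
\]
By \eqref{Differences} and dominated convergence, this tends to $0$ as $M\to\infty$. The supremum is monotone in $M$, so it tends to $0$ almost surely. This proves \eqref{HilbertSeries}.

\smallskip\noindent{\bf Part 4:} The linear terms. Extend $K$ smoothly to all $A$, with compact support in $A$ and support in $B_{1/4}$ in $y$. We apply Part 3 with
\[
\mathcal H'=H^d\big(S^{d-1};H^{-1/4}(\R^d)\big),\qquad(\mathcal T(A)h)(n):=K(A,n,\cdot)\cdot h .
\]
By the Sobolev embedding on the sphere, almost surely $\sum_mK(A_m,n,\cdot)\cdot h_m$ converges in $H^{-1/4}(\R^d)$, uniformly in $n$.

The indicator of $B_1\cap\h_n$ lies in $H^s(\R^d)$ for $s<\frac12$, with norm independent of $n$. Pairing with it, we find that
\[
\sum_m\int f_{m,n}\cdot h_m,\qquad f_{m,n}:=1_{\h_n}K(A_m,n,\cdot),
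\]
converges uniformly in $n$. For $|x_0|\leq2^M$ and $m\geq M$ we have
\[
L_m=\int f_{m,n}(y-2^{-m}x_0)\cdot h_m(y)\,dy .
\]
Since $\|f_{m,n}\|_{H^{1/3}}\lesssim1$, the shift changes $f_{m,n}$ by $O(2^{(M-m)/12})$ in $H^{1/4}$. So it changes any partial sum over $m\geq M$ by at most $C\sup_{m\geq M}\|h_m\|_{\mathcal H}$, which tends to $0$. Together with \eqref{UniformEps}, this proves \eqref{UniformXi}.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{Deterministic}]
Condition \eqref{Condition} implies $\delta_r\to0$. By Lemma \ref{VerifyDet}, $\sum_m(\eps_m^2+|L_m|)<\infty$. Proposition \ref{Criterion} and Lemma \ref{Potential} then give a sublinear pair $(\tp,\ts)$. Hence \eqref{Lipschitz} holds for some $r^*$, and $\tp$ is unique.

Let $w=\phi_d-\tp$. The functions $w_{j+1}-w_j$ and $w-w_j$ are $a$-harmonic in $B_{2^j}^+$ and vanish on the flat part. For large $m$ and $N>m$, \eqref{Lipschitz} and Lemma \ref{VerifyDet} give
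\begin{align*}
\|w\|_{2^m}&\lesssim\|w_m\|_{2^m}+\sum_{j=m}^{N-1}\|w_{j+1}-w_j\|_{2^j}+\|w-w_N\|_{2^N}\\
&\lesssim\sum_{j>m}\delta_{2^j}^{2/3}+\|w\|_{2^N}.
\end{align*}
Letting $N\to\infty$ proves \eqref{Rate}.

Now let $\delta_r\leq\omega(r)$ for large $r$. We may assume $\Omega(1)<\infty$. Since $\frac12\omega(r)\leq\omega(2r)\leq\omega(r)$, we have
\begin{equation}\label{Doubling}
\omega(r)^{2/3}\lesssim\Omega(r)\approx\sum_{m:\,2^m\geq r}\omega(2^m)^{2/3}.
\end{equation}
So $\delta_r+\|\tp\|_r+\varpi(r)\lesssim\Omega(r)$ for $r\geq r_0$, with some $r_0\geq1$. The function
\[
r^{2/3}\Omega(r)=\int_1^\infty(r\omega(rs))^{2/3}\,\frac{ds}s
\]
is nondecreasing. Hence \eqref{PotentialBound} gives, for large $r$,
\[
\|\ts-\sigma_d\|_r\lesssim\frac1r\int_0^{r_0}\varpi+\Omega(8r)\int_0^1t^{-2/3}\,dt\lesssim\Omega(r).
\]
In the last step we used $\Omega(r)\geq\Omega(1)r^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Optimality}]
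{\bf Step 1:} The coefficient field. Let $g(r)=r\omega(r)^{2/3}$ for $r\geq1$, and $g=g(1)$ on $[0,1]$. Then $g$ is nondecreasing and $g(r)/r$ is nonincreasing, so $g$ is $1$-Lipschitz. For a small constant $c_1=c_1(d)>0$ and $x=(x',x_d)$ set
\[
h(x)=c_1\big(g(|x'|)-|x_d|\big)_+,\qquad X(x)=x+h(x)e_d,
\]
and
\[
a=\tfrac12\det(DX)\,(DX)^{-1}(DX)^{-T}.
\]
The map $X$ is bi-Lipschitz, and \eqref{Elliptic} holds with $\lambda=\frac14$. A function $u$ is $a$-harmonic if and only if $u\circ X^{-1}$ is harmonic. We compute
\[
a\nabla X_i=\tfrac12\big((1+\partial_dh)e_i-\partial_ih\,e_d\big).
\]
Thus \eqref{Corrector} holds with $a_{hom}=\frac12\mathrm{Id}$, with $\phi_d=h$ and $\phi_i=0$ for $i<d$, and with $\sigma_i=\frac h2(e_i\otimes e_d-e_d\otimes e_i)$. For $r\geq1$,
\[
\delta_r^2\leq Cc_1^2\,(g(r)/r)^3\leq\omega(r)^2 .
\]

\smallskip\noindent{\bf Step 2:} Reduction to a harmonic function. Suppose that $\tp$ is a sublinear solution of \eqref{HalfCorrector}. Then $U=(x_d+\tp)\circ X^{-1}$ is harmonic in
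\[
\mathcal O=X(\hs)=\{y_d>c_1g(|y'|)\}
\]
and vanishes on $\partial\mathcal O$. Extend it by zero to a continuous function on $\R^d$. We have $(U-y_d)\circ X=\tp-h$ on $\hs$, and $0<y_d\leq g(r)$ on $B_r^+\setminus\mathcal O$. Therefore
\begin{equation}\label{Blowdown}
\frac1r\fint_{B_r^+}|U-y_d|\lesssim\|\tp\|_r+\omega(r)^{4/3}.
\end{equation}
In particular $r^{-1}U(r\,\cdot)\to(y_d)_+$ in $L^1_{loc}(\R^d)$. The negative part $U_-$ is subharmonic, so $\sup_{B_r}U_-=o(r)$. It vanishes outside $\hs$, and the Phragm\'en--Lindel\"of principle gives $U_-=0$. Hence $U$ is subharmonic, and $\mu=\Delta U$ is a nonnegative measure supported on $\partial\mathcal O$.

\smallskip\noindent{\bf Step 3:} Growth of the slope. Take $\Lambda_r$ and $\zeta$ from Section \ref{Strategy}, with $\bar a=\mathrm{Id}$ and $n=e_d$. Then $\zeta=y_d\zeta_0$, where $\zeta_0\geq0$ is smooth, radial, nonzero, and supported in $\{\frac1{16}\leq|y|\leq\frac14\}$. For large $r$, every $y\in\partial\mathcal O$ with $|y|\geq r/16$ satisfies $y_d\geq c_1g(r/32)\geq c_1g(r)/32$. So \eqref{SlopeIdentity} gives
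\[
\Lambda_r(U)-\Lambda_{r/2}(U)=r^{1-d}\int\zeta(y/r)\,d\mu\geq c\,\omega(r)^{2/3}\,r^{1-d}\int\zeta_0(y/r)\,d\mu .
\]
As $r\to\infty$,
\[
r^{1-d}\int\zeta_0(y/r)\,d\mu=\int r^{-1}U(ry)\,\Delta\zeta_0(y)\,dy\longrightarrow\int_{\partial\hs}\zeta_0>0 .
\]
Moreover $\Lambda_r(U)\to1$ by \eqref{Blowdown}. Summing over the radii $2^jr$, $j\geq1$, and using \eqref{Blowdown} once more, we obtain for large $r$
\[
\Omega(r)\lesssim1-\Lambda_r(U)\lesssim\|\tp\|_r+\omega(r)^{4/3}.
\]
This is impossible if $\Omega(1)=\infty$, which proves i). Otherwise $\omega(r)^{4/3}=o(\Omega(r))$ by \eqref{Doubling}, which proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Random}]
Fix a realization for which $\delta_r\to0$ and the conclusion of Lemma \ref{VerifyRandom} holds. For every half-space $\h=x_0+\h_n$ we then have $\Xi_M(n,x_0)\to0$. Proposition \ref{Criterion} and Lemma \ref{Potential}, applied around $x_0$, give a sublinear pair $(\tp,\sigma^{\h,x_0})$. By uniqueness, $\tp$ depends neither on $x_0\in\partial\h$ nor on the index $M$ used in Proposition \ref{Criterion}.

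Let $r$ be large and $|x_0|\leq r$, and choose $M$ with $2^{M-2}<r\leq2^{M-1}$. By \eqref{CriterionBound},
\[
\frac1{r^2}\fint_{B_r(x_0)\cap\h}|\tp|^2\lesssim\Xi_M(n,x_0),
\]
which tends to $0$ uniformly by \eqref{UniformXi}. The quantity $\delta_r$ taken around $x_0$ is at most $C\delta_{2r}$. So the last assertion of Lemma \ref{Potential} gives the same uniform convergence for $\sigma^{\h,x_0}$. This is \eqref{Uniform}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Regularity}]
Under \eqref{Condition}, Lemma \ref{VerifyDet} applied after a rigid motion gives $\eps_m^2+|L_m|\lesssim\delta_{2^{m+2}}^{2/3}$ for large $m$, all $n$, and $|x_0|\leq2^m$. So \eqref{UniformXi}, and with it \eqref{Uniform}, holds in both cases. Part i) now follows from Theorem A.

For ii) we may assume $r\leq R/2$. Let $\h\supset\mathcal O$ be a supporting half-space at $x_0$, and let $v$ be $a$-harmonic in $B_R(x_0)\cap\h$ with boundary values $|u|$. Then $v$ vanishes on the flat part, and $|u|\leq v$ by the maximum principle. Caccioppoli's inequality for $u$, Poincar\'e's inequality and part i) for $v$, and the energy estimate give
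\[
\fint_{B_r(x_0)}|\nabla u|^2\lesssim\frac1{r^2}\fint_{B_{2r}(x_0)\cap\h}v^2\lesssim\fint_{B_R(x_0)\cap\h}|\nabla v|^2\lesssim\fint_{B_R(x_0)}|\nabla u|^2 .
\]

The Liouville principle follows as in \cite{FR}. Caccioppoli's inequality gives $\Exc(R)=o(R^{2\alpha})$, so i) implies $\Exc(r)=0$ for all large $r$. Thus on each large half-ball, $u$ is a multiple of $n\cdot(x-x_0)+\tp$. This function is not identically zero, so the multiple does not depend on the half-ball.
\end{proof}

\end{document}
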